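# Short proofs of the bi-clique theorems for $x$-monotone curves and monotone paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** The intersection graph of $n$ $x$-monotone curves contains a bi-clique of size $cn/\log n$, or its complement contains one of size $cn$. We give a short proof of this theorem, with $c=1/175$, using only counting and the intermediate value theorem. Pach and Tomon derived it from a theorem on ordered graphs with no induced monotone path on $k$ vertices. We do not need that theorem, but we also give it a shorter proof, which improves its constant from order $1/k^2$ to the optimal order $1/k$. Finally, we prove their threshold theorem without a computer search.

## 1. Introduction

A *bi-clique of size $m$* in a graph is a pair of disjoint $m$-element vertex sets with all edges between them. An *anticomplete pair* is a bi-clique of the complement. Let $\mathrm{bc}(G)\ge0$ be the largest size of a bi-clique in $G$.

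A curve is *$x$-monotone* if every vertical line meets it at most once. Equivalently, it is the graph of a continuous function on a compact interval. An *ordered graph* is a graph with a linear order on its vertices. The *monotone path* $P_k$ has vertices $v_1<\dots<v_k$ and edges $v_iv_{i+1}$. We write $\log$ for $\log_2$.

Pach and Tomon [PT] call their Theorem 3, on curves, the main theorem. Its principal ingredient is their Theorem 1, on monotone paths. We prove both at full strength, in the following explicit forms.

**Theorem A (curves).** *Let $G$ be the intersection graph of $n\ge2$ $x$-monotone curves. Put $m=\mathrm{bc}(G)$ and $s=\mathrm{bc}(\overline G)$. Then*
$$n\le 7s+70m\lceil\log n\rceil+14.$$
*In particular, $m\ge n/(175\log n)$ or $s\ge n/175$.*

**Theorem B (paths).** *Let $k\ge2$. Let $G$ be an ordered graph with $n\ge2$ vertices, maximum degree $\Delta$, and no induced $P_k$. Put $m=\mathrm{bc}(\overline G)$. Then*
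$$n\le 1+(k-2)\Delta+2(k-1)m\lceil\log n\rceil.$$
*In particular, if $\Delta<n/(10k)$, then $m>n/(10k\log n)$.*

### Previous work

The qualitative form of Theorem A is due to Fox, Pach and Tóth [FPT]. It extends to arbitrary curves, by a much deeper theorem of Fox and Pach [FP] combined with a separator theorem; see [DRSW] for separator theorems and their history. The logarithm is necessary in Theorem A, and in Theorem B for $k\ge3$ [F, PTo1].

The simplest earlier proof of Theorem A that I know is the one in [PT]. It uses:

- the theorem on monotone paths and a companion theorem on ordered matchings;
- two forbidden configurations for curves grounded on a line;
- Rödl's theorem on sparse or dense induced subgraphs [R], transferred to ordered graphs by the Rödl–Winkler theorem [RW];
- a lemma on unions of two graphs, which combines the two sides of the line.

Theorem B was proved in [PT] with the constant $1/(24k^2)$. Longer arguments give Erdős–Hajnal-type variants [PT2] and a version for ordered forests with a weaker bound [SSS]. Bradač, Liu, Wu and Xu [BLWX] used the regularity lemma to replace the degree hypothesis by a clique-density hypothesis. Their result allows larger degrees than ours for some small $k$. For large $k$ it still requires $\Delta=O(n/k^2)$.

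### What is new

1. **A direct proof of Theorem A.** None of the ingredients listed above is used. We divide the curves crossing a vertical line into five blocks. We then separate large parts of two blocks by one curve on the left of the line and one curve on the right.

2. **A shorter and stronger proof of Theorem B.** The reachability lemma of [PT] has separate source and target sets. It cuts the target into logarithmically many intervals and reaches a twelfth of it. The subsequent induction tracks $k$ further intervals. Our Lemma 1 reaches all but an additive error, so both partitions disappear. It gives $m=\Omega_{k,\varepsilon}(n/\log n)$ whenever $k\ge3$ and $\Delta\le(\frac1{k-2}-\varepsilon)n$. This degree bound is optimal up to a factor of $2$.

3. **No computer search.** Lemma 4 below is equivalent to the five-vertex claim in Section 5 of [PT]. The arXiv version of that paper verifies the claim by a computer search through 14,400 cases and uses it only for the threshold theorem. We observe that it holds because a 5-cycle is not bipartite.

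Several ideas are borrowed. Repeated halving of a source set appears in [PT], and for posets in [FPh]. The induction for Theorem B is Gyárfás's path argument [G], as used in [BLT] and, in a different form, in [PT]. Lemma 2 is the reduction used in [PT]. Comparing disjoint curves by height and horizontal extent goes back to [LMPT]. The first half of the proof of Lemma 3 reproves a form of Fox's bipartite Dilworth theorem [F].

No result from the literature is assumed in the proofs of Theorems A and B.

## 2. The halving lemma

In an ordered graph, $v$ *reaches* $w$ if there is a path from $v$ to $w$ whose vertices are in increasing order. The path need not be induced, and every vertex reaches itself.

**Lemma 1.** *Suppose that an ordered graph on $n\ge1$ vertices has no anticomplete pair of size $m+1$. Then some vertex reaches all but at most $2m\lceil\log n\rceil$ vertices.*

*Proof.* Let $R(S)$ be the set of vertices reached from some vertex of $S$. We claim that if $S=S_1\cup S_2$, then
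$$\max\{|R(S_1)|,|R(S_2)|\}\ge |R(S)|-2m.$$
We may assume $|R(S)|>2m$. Among the first $2m+1$ vertices of $R(S)=R(S_1)\cup R(S_2)$, at least $m+1$ lie in, say, $R(S_1)$. They have no edge to any later vertex outside $R(S_1)$. Hence $R(S_1)$ misses at most $m$ of the first $2m+1$ vertices of $R(S)$, and at most $m$ of the others. This proves the claim.

Start with $S$ equal to the whole vertex set. Repeatedly split $S$ as evenly as possible and keep the half that reaches more vertices. After at most $\lceil\log n\rceil$ steps, a single vertex remains. ∎

## 3. Curves: proof of Theorem A

Let $n,m,s$ be as in Theorem A, and put $t=2m\lceil\log n\rceil$. Note that $t\ge2m$.

**Lemma 2.** *Some vertical line meets all but at most $2s$ of the curves.*

*Proof.* Take the vertical line through the $(s+1)$-st right endpoint from the left. At most $s$ curves lie strictly to its left. The curves strictly to its right are disjoint from the $s+1$ curves that end first, so there are at most $s$ of them too. ∎

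Translate this line to $x=0$, and consider only the curves that meet it. Such a curve $a$ is a function on an interval $[-\ell(a),r(a)]$, where $\ell(a),r(a)\ge0$. Order these curves by $a(0)$, breaking ties arbitrarily, and call the order $\prec$. For sets, $A\prec B$ means that $a\prec b$ for all $a\in A$ and $b\in B$. By the intermediate value theorem,

$$\text{if $a\prec b$ are disjoint, then $a(x)<b(x)$ wherever both are defined.}\tag{1}$$

**Lemma 3.** *Let $A\prec B\prec C$ and $|B|>3t$. Suppose that every curve of $B$ is defined on an interval $I$ containing $0$. Then we can delete at most $m$ curves from each of $A$ and $C$ so that no remaining curve of $A$ meets a remaining curve of $C$ over $I$.*

*Proof.* For $b,b'\in B$, write $b\le b'$ if $b(x)\le b'(x)$ for all $x\in I$. Call $b\in B$ *high* if at most $m$ curves $b'\in B$ satisfy $b\le b'$. Call it *low* if at most $m$ satisfy $b'\le b$.

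Order the high curves by $\prec$, and join two of them when they are disjoint. An anticomplete pair in this graph is a bi-clique of $G$, so it has size at most $m$. By (1), a curve $b$ reaches only curves $b'\ge b$, so it reaches at most $m$ curves. Lemma 1 now shows that at most $t+m$ curves are high. Symmetrically, at most $t+m$ are low. Since $2(t+m)\le3t$, some $b\in B$ is neither.

Choose $m+1$ curves $b'\in B$ with $b'\le b$. At most $m$ curves of $A$ meet all of them; delete these. Every remaining curve of $A$ is disjoint from some $b'\le b$, so by (1) it lies strictly below $b$ over $I$. Symmetrically, all but at most $m$ curves of $C$ lie strictly above $b$ over $I$. ∎

**Lemma 4.** *For any real numbers $r_1,\dots,r_5$ and $\ell_1,\dots,\ell_5$, there are indices $i<p<j$ and $i<q<j$, possibly with $p=q$, such that*
$$r_p\ge\min(r_i,r_j)\qquad\text{and}\qquad \ell_q\ge\min(\ell_i,\ell_j).$$

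*Proof.* Call a pair $i<j$ *right-open* if no such $p$ exists, and *left-open* if no such $q$ exists. Two pairs $ij$ and $i'j'$ *interlace* if $i<i'<j<j'$, or the same holds with the pairs exchanged. Interlacing pairs cannot both be right-open, since $i<i'<j<j'$ would give $r_{i'}<r_j$ and $r_j<r_{i'}$. In the cyclic sequence
$$13,\quad 24,\quad 35,\quad 14,\quad 25,$$
any two consecutive pairs interlace. So at most two of these five pairs are right-open. Likewise, at most two are left-open. Some pair is neither. ∎

*Proof of Theorem A.* Suppose that at least $5(s+7t+3)$ curves meet the line. Choose blocks $V_1\prec\dots\prec V_5$ of $s+7t+3$ curves each. Within $V_i$, define three sets:

- $R_i$ consists of $3t+1$ curves with the largest values of $r$. Put $r_i=\min_{a\in R_i}r(a)$.
- $L_i$ consists of $3t+1$ curves with the largest values of $\ell$. Put $\ell_i=\min_{a\in L_i}\ell(a)$.
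- $S_i=V_i\setminus(R_i\cup L_i)$.

Then $|S_i|\ge s+t+1\ge s+2m+1$, and every curve of $S_i$ has its domain inside $[-\ell_i,r_i]$.

Take $i,j,p,q$ from Lemma 4. A curve of $S_i$ can meet a curve of $S_j$ only over $[-\ell_q,r_p]$. Apply Lemma 3 to $S_i\prec R_p\prec S_j$ on $[0,r_p]$, and to $S_i\prec L_q\prec S_j$ on $[-\ell_q,0]$. At least $s+1$ curves survive in each of $S_i$ and $S_j$, and no survivor in $S_i$ meets a survivor in $S_j$. This contradicts the definition of $s$.

By Lemma 2, therefore, $n-2s<5(s+7t+3)$. That is, $n\le7s+35t+14$, as claimed.

Finally, $n\ge2$ gives $s+m\ge1$ and $\lceil\log n\rceil\le2\log n$. Hence $n\le21s+154m\log n$, so $s$ or $m\log n$ is at least $n/175$. ∎

## 4. Monotone paths: proof of Theorem B

Let $G,n,m,\Delta$ be as in Theorem B, and put $t=2m\lceil\log n\rceil$. A vertex set $U$ is *rooted at* $v\in U$ if $v$ reaches all of $U$ within $G[U]$. The set of vertices reached by a vertex is rooted at that vertex. So Lemma 1, applied to $G[W]$, gives:

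$$\text{every nonempty vertex set $W$ has a rooted subset of size at least $|W|-t$.}\tag{2}$$

**Claim.** *Let $j\ge2$. If $U$ is rooted at $v$ and $G[U]$ has no induced $P_j$ starting at $v$, then $|U|\le1+(j-2)(\Delta+t)$.*

*Proof.* We use induction on $j$. If $j=2$, then $U=\{v\}$. For $j\ge3$, let $W$ be obtained from $U$ by deleting $v$ and its neighbours. If $W$ is empty, then $|U|\le1+\Delta$ and we are done. Otherwise (2) gives a set $W'\subseteq W$, rooted at some $w$, with $|W'|\ge|U|-1-\Delta-t$.

Take an increasing path from $v$ to $w$ in $G[U]$, and let $u$ be the last neighbour of $v$ on it. Let $U'$ consist of $W'$ and the part of this path from $u$ to $w$. Then $U'$ is rooted at $u$, and $u$ is the only neighbour of $v$ in $U'$. So $G[U']$ has no induced $P_{j-1}$ starting at $u$, since we could prepend $v$ to it. As $u\notin W'$, induction gives
$$|U|-\Delta-t\le|U'|\le1+(j-3)(\Delta+t).\qquad∎$$

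Apply (2) to $V(G)$, and then the Claim with $j=k$. We obtain
$$n-t\le1+(k-2)(\Delta+t),$$
which is the inequality in Theorem B. It implies $n/2\le n-1\le k\Delta+4km\log n$. If $\Delta<n/(10k)$, this gives $m>n/(10k\log n)$. ∎

**Remark (the dependence on $k$).** The following example is from [PT, BLWX]. For $k\ge3$, partition the vertices into $h=\lfloor(k-1)/2\rfloor$ nearly equal cliques, and add every other edge independently with a small probability $\varepsilon$. An induced path has at most two vertices in each clique, so there is no induced $P_k$. With high probability, $\Delta\le(1/h+2\varepsilon)n$ and all anticomplete pairs have size $O_\varepsilon(\log n)$; the latter calculation is in Section 5. Since $1/h\le2/(k-2)$, the degree bound $n/(k-2)$ is optimal up to a factor of $2$.

## 5. Supplement: the threshold $1/4$

This section is not needed for Theorems A and B. It shows that Lemmas 2 and 4 also give Theorem 4 of [PT] by hand. The random example and the counting idea are those of [PT], but we need neither the computer search nor their characterization of disjointness graphs. Tomon [T] has extended the result to arbitrary curves, using regularity and separators.

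**Theorem C (Pach–Tomon).** *For every $\varepsilon>0$ there are $c_1,c_2>0$ such that the following hold for all large $n$.*

1. *Some intersection graph $G$ of $n$ $x$-monotone curves has at most $(\frac14+\varepsilon)\binom n2$ edges and $\mathrm{bc}(\overline G)<c_1\log n$.*
2. *Every intersection graph $G$ of $n$ $x$-monotone curves with at most $(\frac14-\varepsilon)\binom n2$ edges has $\mathrm{bc}(\overline G)\ge c_2n$.*

*Proof of part 2.* We use the supersaturation theorem of Erdős and Simonovits [ES]: for every $\varepsilon>0$ there is $\gamma>0$ such that, for large $n$, every $n$-vertex graph with at least $(\frac34+\varepsilon)\binom n2$ edges has at least $\gamma n^5$ copies of $K_5$. Put $s=\mathrm{bc}(\overline G)$. We show that there are at most $8sn^4$ sets of five pairwise disjoint curves. This gives $s\ge\gamma n/8$.

At most $2sn^4$ of these sets contain a curve missing the line of Lemma 2. By Lemma 4, each of the other sets contains curves $a\prec b\prec c$ and $a\prec b'\prec c$ such that
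$$\bigl(r(a)\le r(b)\ \text{ or }\ r(c)\le r(b)\bigr)\quad\text{and}\quad\bigl(\ell(a)\le\ell(b')\ \text{ or }\ \ell(c)\le\ell(b')\bigr).$$
Fix the three curves other than $a$ and $c$, the choice of $b,b'$ among them, and one valid inequality from each bracket. There are at most $\binom n3\cdot9\cdot4\le6n^3$ possibilities.

Let $A$ consist of the curves that precede $b$ and $b'$, are disjoint from both, and satisfy whichever chosen inequalities concern $a$. Define $C$ symmetrically. Let $a\in A$ and $c\in C$ both be defined at $x$. If $x\ge0$, then $b$ is defined at $x$, and (1) gives $a(x)<b(x)<c(x)$. If $x\le0$, the same holds with $b'$.

Thus no curve of $A$ meets a curve of $C$, so $\min(|A|,|C|)\le s$. There are therefore at most $sn$ choices for $(a,c)$. The total is at most $2sn^4+6sn^4$. ∎

*Proof of part 1.* We may assume $\varepsilon<1$. Partition $n$ vertices into four nearly equal cliques $V_1,\dots,V_4$, and add every other edge independently with probability $\varepsilon$. With high probability there are at most $(\frac14+\varepsilon)\binom n2$ edges. For $d=\lceil3\varepsilon^{-1}\ln n\rceil$, the expected number of anticomplete pairs of size $d$ is at most $n^{2d}(1-\varepsilon)^{d^2}\le n^{-d}$. So some outcome satisfies both bounds.

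To represent this graph by curves, we adapt an idea of Pach and Tóth [PTo2]. Take horizontal segments at heights $1,2,3,4$ over $[0,4]$, $[0,2]$, $[1,3]$, $[0,4]$, respectively. For any two of them, there is an open interval over which both are present and no other segment lies between them.

Represent each vertex of $V_i$ by a copy of segment $i$. For each edge between $V_i$ and $V_j$, where $i\ne j$, reserve a small part of such an interval, disjoint from all other reserved parts. Over it, bend the two corresponding curves towards each other until they touch. A tiny private bump on each curve makes the curves distinct. These curves are $x$-monotone and have the required intersection graph. ∎
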